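# Free totally antisymmetric massless fermionic fields in d-dimensional curved spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract**

Massless totally antisymmetric tensor-spinor fields of rank $s\ge2$ have so far been formulated only in spaces of constant curvature. We construct a gauge invariant action for them on any Lorentzian submanifold of a flat space with $d-1$ spatial directions and any number of time directions. The anti-de Sitter equations and their lowest energies are the special case of a hyperboloid. We prove that propagation is causal, that the polarizations are those of flat space, and that the gauge parameter is always a massless field of rank $s-1$. With finitely many flavours, the theory exists and has positive norm locally on every spacetime, and globally on every globally hyperbolic spacetime whose Cauchy surface is diffeomorphic to an open subset of $\mathbb R^{d-1}$. For $s\ge2$ and $d\ge2s+3$ we also determine the general form of the non-derivative couplings allowed by gauge invariance.

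---

Totally antisymmetric tensor-spinors are the simplest fermionic gauge fields after the gravitino. They occur in exotic six-dimensional supermultiplets, and their gravitational anomalies have been computed [6], although no gauge invariant theory of them on a general background has been available. In anti-de Sitter space the free theory is well understood. For even $d$, Metsaev [1] found the equations, the gauge transformations and the lowest energy $E_0=d-s-\frac12$ of the rank $s$ field, and observed that its gauge parameter is again massless. He then treated all Young diagrams [2]. Lagrangians in flat or anti-de Sitter space were given in [3,4,5] and quantized in [6,7].

Beyond these spaces the known results are negative. Buchbinder, Krykhtin and Ryskina [3] showed that minimal coupling requires constant curvature, and the recent work [7] regards anti-de Sitter space as the only admissible curved background. For $s=1$, Einstein metrics and supergravity backgrounds are also admissible, but for general metrics there is a no-go theorem for a class of covariant equations [8].

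The problem solved in this letter is to remove the restriction on the background. In [1] spacetime is a hyperboloid in a flat space with two times. We replace it by an arbitrary Lorentzian submanifold and allow any number of times. The normal spinor index becomes a flavour index, and the second fundamental form gives mass terms that cancel the whole Riemann tensor in the gauge variation. Such couplings lie outside the assumptions of [3,8]. Throughout, $d\ge4$ may be even or odd, and

$$1\le s\le \tfrac{d-2}{2},\qquad k\equiv d-2s-1,\qquad n\equiv d-1 .$$

We begin with notation. The flat space $\mathbb R^{n,m}$ has coordinates $y^A=(x,T)$ and metric $dx^2-dT^2$, with $x\in\mathbb R^n$ and $T\in\mathbb R^m$. Its gamma matrices obey $\{\Gamma_A,\Gamma_B\}=2\eta_{AB}$. The spatial ones are Hermitian and the others anti-Hermitian. We write $\hat v=v^A\Gamma_A$. The Hermitian form

$$\langle\zeta,\zeta'\rangle=\zeta^\dagger B\zeta',\qquad B=i^{n(n-1)/2}\,\Gamma_1\cdots\Gamma_n,\qquad B^2=1, \tag{1}$$

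satisfies $\langle\Gamma_A\zeta,\zeta'\rangle=(-1)^d\langle\zeta,\Gamma_A\zeta'\rangle$ and is invariant under the connected spin group.

Let $y:M\to\mathbb R^{n,m}$ be an immersion of a connected oriented $d$-manifold with Lorentzian induced metric $g$. Our fields are smooth differential forms on $M$ with values in the fixed spinor space of $\mathbb R^{n,m}$. The ordinary exterior derivative is denoted by $D$, exterior multiplication by $dx^\mu$ by $e^\mu$, contraction by $\iota_\mu$, and the form degree by $N$. Put

$$\gamma_\mu=\partial_\mu\hat y,\qquad \theta=\gamma_\mu e^\mu,\qquad \tau=\gamma^\mu\iota_\mu , \tag{2}$$

so that $\tau$ is the gamma-trace. From $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$ and $D^2=0$ we get

$$[\theta,\tau]=H\equiv2N-d,\qquad \{\theta,D\}=0,\qquad D(\hat y\alpha)=\theta\alpha+\hat yD\alpha . \tag{3}$$

Thus $\theta,\tau,H$ generate $sl(2)$, an action known from [9]. On forms with $H=j-i$,

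$$\theta^i\alpha=0\iff\tau^j\alpha=0 , \tag{4}$$

because both sides say that $\alpha$ lies in components of highest weight less than $i+j$. Also, $\theta^i$ maps the forms with $H=-i$ bijectively onto those with $H=i$.

For an $s$-form $\psi$ we propose the action

$$S=c\int_M\langle\psi\wedge\theta^kD\psi\rangle . \tag{5}$$

By (1), (3) and Stokes' theorem, complex conjugation multiplies the integral by a sign depending only on $d$ and $s$. We choose the constant $c$ so that $S$ is real. The same relations give invariance under

$$\delta\psi=D\Lambda,\qquad \delta\Lambda=D\Lambda',\qquad\ldots \tag{6}$$

with unconstrained parameters. By (4), the equation of motion has the two equivalent forms

$$\theta^kD\psi=0\iff\tau D\psi=0 . \tag{7}$$

To write (5) intrinsically, let $K^A_{\mu\nu}=\nabla_\mu\partial_\nu y^A$ be the second fundamental form. It is symmetric and normal to $M$, so $\hat K_{\mu\nu}$ anticommutes with $\gamma_\rho$. Define $\nabla$ on spinors by

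$$\partial_\mu=\nabla_\mu+a_\mu,\qquad a_\mu=\tfrac12\hat K_{\mu\nu}\gamma^\nu,\qquad [a_\mu,\gamma_\nu]=\hat K_{\mu\nu}. \tag{8}$$

This is the spinorial Gauss formula, familiar from generalized Killing spinors [10]. The last relation shows that $\nabla_\mu\gamma_\nu=0$. Here $\nabla$ is the spin connection of $M$ twisted by the normal connection, which is unitary because the normal bundle is definite.

Set $\bar\psi\psi'=\langle\psi,\gamma_0\cdots\gamma_{d-1}\psi'\rangle$ in an orthonormal frame. Dualizing $\theta^k$ gives, up to a constant factor,

$$S=\int\!\sqrt{-g}\;\bar\psi_{\mu_1\ldots\mu_s}\gamma^{\mu_1\ldots\mu_s\rho\,\nu_1\ldots\nu_s}\Big(\nabla_\rho+\tfrac12\hat K_{\rho\sigma}\gamma^\sigma\Big)\psi_{\nu_1\ldots\nu_s}. \tag{9}$$

This is the standard kinetic term for a multiplet of tensor-spinors, plus terms without derivatives.

Gauge invariance alone does not guarantee consistent dynamics. To analyse (7) we introduce

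$$P=\{\tau,D\},\qquad \bar D=\tfrac12\{\tau,P\},\qquad \Box=P^2 . \tag{10}$$

Substituting $D=e^\mu(\nabla_\mu+a_\mu)$ and using (8), we find

$$P=\gamma^\mu\nabla_\mu-\tfrac12\hat K^\mu{}_\mu+\hat K_{\mu\nu}e^\mu\iota^\nu,\qquad \bar D=\iota^\mu(\nabla_\mu-a_\mu). \tag{11}$$

So $P$ is a Dirac operator, $\bar D$ is a divergence, and $\Box$ has principal part $g^{\mu\nu}\partial_\mu\partial_\nu$.

These operators obey relations without curvature terms. First, $D^2=0$ gives $[P,D]=0$. Next, every operator $X$ satisfies

$$\{\theta,\{\tau,X\}\}=[H,X]+\{\tau,\{\theta,X\}\}.$$

Taking $X=D$ and then $X=P$ gives the first two relations in

$$\{\theta,P\}=2D,\qquad\{\theta,\bar D\}=P,\qquad\{D,\bar D\}=\Box,\qquad\{\tau,\bar D\}=0 . \tag{12}$$

The third follows from $\{D,\{\tau,P\}\}=\{P,\{\tau,D\}\}$, which holds since $[P,D]=0$. The fourth follows from (8), (11) and the symmetry of $K_{\mu\nu}$.

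Finally, $[\theta,\Box]=2[D,P]=0$ and $[H,\Box]=0$. The adjoint action of $sl(2)$ is locally finite, and $\Box$ is a highest weight vector of weight zero, so $[\tau,\Box]=0$ as well. Hence

$$\Box\ \text{ commutes with }\ \theta,\ \tau,\ D,\ \bar D,\ P. \tag{13}$$

Relations (12) and (13) are analogues of the Kähler identities [11]. Their derivation used only that the induced metric is non-degenerate.

In the gauge $\tau\psi=0$, equation (7) becomes

$$P\psi=0,\qquad\tau\psi=0,\qquad\bar D\psi=0 , \tag{14}$$

where the last equation follows from the first two. Let $Z^s$ be the space of solutions of (14) of rank $s$. If $\Lambda\in Z^{s-1}$, then $D\Lambda$ is closed and gamma-traceless, so $D\Lambda\in Z^s$. Thus the system (14) has gauge parameters that obey the same system one rank lower.

For the hyperboloid $y^2=-1$ in $\mathbb R^{n,2}$ we have $K^A_{\mu\nu}=g_{\mu\nu}y^A$. The matrices $\tilde\gamma_\mu=\hat y\gamma_\mu$ are covariantly constant gamma matrices. Multiplying $P$ by $\hat y$, we obtain

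$$\Big(\tilde\gamma^\mu\nabla_\mu+\tfrac d2-s\Big)\psi=0,\qquad \tilde\gamma^\mu\psi_{\mu\ldots}=0,\qquad \nabla^\mu\psi_{\mu\ldots}=0,\qquad D_\mu=\nabla_\mu+\tfrac12\tilde\gamma_\mu . \tag{15}$$

These are the equations of [1] in the intrinsic form given in [2], where the mass equals $E_0-\frac{d-1}2$. We recover $E_0=d-s-\frac12$ for the field and $E_0+1$ for its gauge parameter.

We turn to propagation, and assume that $M$ is globally hyperbolic. Then $M=\mathbb R\times\Sigma$ with $g=-\beta\,dt^2+g_t$, and the slices of constant $t$ are Cauchy surfaces [12].

Let $C=J^+(C)$ be a closed past compact set, such as $\{t\ge t_0\}$ or the causal future of a compact set. A normally hyperbolic operator is bijective on smooth sections supported in $C$ [13]. Let $G$ be the inverse of $\Box$ on this space. It commutes with all the operators in (13). Put $\tau'=\tau-\bar DPG$. From (12),

$$\{D,\tau'\}=0,\qquad[\theta,\bar DP]=\Box-2\bar DD,\qquad[\theta,\tau']=H-1+2G\bar DD .$$

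Therefore $\theta$, $\tau'$ and $H-1$ generate $sl(2)$ on the closed forms supported in $C$. The weights are bounded, so this module is a direct sum of finite-dimensional ones. Closed $(s+1)$-forms have weight $-k$, and hence

$$\theta^k:\ \{\text{closed }(s+1)\text{-forms supported in }C\}\to\{\text{closed }(d-s)\text{-forms supported in }C\}\quad\text{is bijective.} \tag{16}$$

Every closed $F$ supported in $C$ equals $D(\bar DGF)$. The argument also holds for $s=0$, and with past and future interchanged.

*Thus, for any conserved source $j$ of compact support, the equation $\theta^kD\psi=j$ has a solution supported in $J^+(\operatorname{supp}j)$. The retarded field strength $D\psi$ is unique.*

Next we show that the gauge in (14) can always be reached. If $\psi$ solves (7), then $\theta^{k+1}\psi$ is closed, and (3) gives

$$\theta^{k+2}\psi=D\omega,\qquad\omega=\hat y\,\theta^{k+1}\psi .$$

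Split $\omega=\omega_++\omega_-$ with $\omega_\pm$ supported in $\{\pm t\ge-1\}$. By (16) at rank $s-1$, there are $\Lambda_\pm$ with $\theta^{k+2}D\Lambda_\pm=D\omega_\pm$. For $\Lambda=\Lambda_++\Lambda_-$ we get $\theta^{k+2}(\psi-D\Lambda)=0$. By (4), this says $\tau(\psi-D\Lambda)=0$.

A parameter that preserves this gauge satisfies $\tau D\Lambda=0$, which is (7) at rank $s-1$. By the same argument it can be moved into $Z^{s-1}$ without changing $D\Lambda$; for $s=1$ it is there already. Hence

$$\{\text{solutions of (7)}\}/\{\text{gauge transformations}\}\;\cong\;Z^s/DZ^{s-1}. \tag{17}$$

*So the masslessness of the gauge parameter, found in [1] for the hyperboloid, holds on all these backgrounds and at every level of reducibility.*

We now solve the Cauchy problem. The pullback $\phi$ of a solution to $\Sigma=\{t=0\}$ satisfies

$$\theta_\Sigma^kD_\Sigma\phi=0 , \tag{18}$$

and we claim that there is no further constraint. Given such a $\phi$, look for an extension $\tilde\psi$ with $\iota_t\tilde\psi=0$, and put $j=\theta^kD\tilde\psi$. Then

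$$\iota_tj=(-1)^k\theta_\Sigma^k\partial_t\tilde\psi+(\text{terms without time derivatives}).$$

Since $k=n-2s$, the map $\theta_\Sigma^k$ is bijective on spatial $s$-forms. So the condition $\iota_tj=0$ fixes the Taylor series of $\tilde\psi$ in $t$. By Borel's lemma, a smooth $\tilde\psi$ with this series exists.

The identity $Dj=0$ gives $\partial_tj_\Sigma=D_\Sigma\iota_tj$ for the spatial part $j_\Sigma$. Together with (18), it shows that $j$ vanishes to infinite order on $\Sigma$. Its parts $j_\pm$ in $\{\pm t\ge0\}$ are therefore smooth and closed. By (16), $j_\pm=\theta^kD\chi_\pm$ with $\chi_\pm$ smooth and supported in $\{\pm t\ge0\}$. Then $\tilde\psi-\chi_+-\chi_-$ solves (7) and has data $\phi$.

For uniqueness, suppose that a solution has data $\phi=D_\Sigma\lambda$. Subtracting $D(\lambda+\int_0^t\iota_t\psi\,dt')$ makes both $\iota_t\psi$ and $\phi$ vanish. The same recursion then shows that $\psi$ vanishes to infinite order on $\Sigma$. Applying (16) to the two halves of $D\psi$ gives $D\psi=0$. Hence $\partial_t\psi=0$ and $\psi=0$.

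*Thus solutions modulo gauge transformations correspond one-to-one to data obeying (18), modulo $\phi\to\phi+D_\Sigma\lambda$.*

At a spatial covector $\xi\neq0$, the symbol of the gauge transformation reduces $\phi$ to an $s$-form on $\xi^\perp$. By (4) in dimension $d-2$, the symbol of (18) says that this form is gamma-traceless. These are exactly the flat space polarizations.

We next examine unitarity. From here until (22), all operators are those of the submanifold $\Sigma$, so that (3), (4) and (10)–(13) hold with $n$ in place of $d$. The anticommutators are determined by the coefficient of the time derivative in (5), which is the Hermitian form

$$Q(\phi)=c'\int_\Sigma\langle\phi\wedge\theta^k\phi\rangle . \tag{19}$$

It is conserved, because the corresponding spacetime form is closed on shell.

Call $\Sigma$ *acausal* if any two distinct points of it are spacelike separated in $\mathbb R^{n,m}$. It is then the graph of a map $T(x)$ over an open subset of $\mathbb R^n$, with $\|dT\|<1$. We assume this, and take $\phi$ to obey (18) and to have compact support.

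In an orthonormal frame of $\Sigma$, oriented by $x$, define

$$(\zeta,\zeta')=i^{n(n-1)/2}\langle\zeta,\gamma_1\cdots\gamma_n\zeta'\rangle . \tag{20}$$

For the plane $T=0$ this is $\zeta^\dagger\zeta'$. Any tangent plane of $\Sigma$ can be carried to that plane by the connected spin group, because both are maximal positive subspaces. Hence (20) is positive definite, tangent gamma matrices are Hermitian, and normal ones are anti-Hermitian. This is where we need all normal directions to be timelike.

The connection $\nabla$ preserves (20), and $a_i$ is Hermitian. By (11), in the $L^2$ product,

$$\bar D=-D^\dagger,\qquad-\Box=DD^\dagger+D^\dagger D . \tag{21}$$

After dualizing $\theta^k$, the integrand of (19) is a constant times $(\phi_{i_1\ldots i_s},\gamma^{i_1\ldots i_sj_1\ldots j_s}\phi_{j_1\ldots j_s})$. So $Q$ is bounded on $L^2$. If $\tau\phi=0$, repeated use of

$$\gamma^{i_1\ldots i_rj}=\gamma^{i_1\ldots i_r}\gamma^j-r\gamma^{[i_1\ldots i_{r-1}}\delta^{i_r]j}$$

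reduces this expression to $\pm s!\,(\phi_{i_1\ldots i_s},\phi^{i_1\ldots i_s})$. We fix $c'$, and with it the sign of the action, so that $Q(\phi)=\|\phi\|^2$ when $\tau\phi=0$.

Both (18) and (19) involve only a neighbourhood of the support of $\phi$, so we may modify $\Sigma$ elsewhere. On any compact neighbourhood of the support, $T$ has Lipschitz constant less than one. Set $T=0$ for very large $|x|$, and extend it by Kirszbraun's theorem, which extends maps between Euclidean spaces without increasing the Lipschitz constant [14]. Mollify the extension, and glue it back to the original $T$ with a cutoff function. For a fine enough mollifier the bound $\|dT\|<1$ is kept. We may therefore assume that $\Sigma$ is a graph over all of $\mathbb R^n$, with $T=0$ outside a compact set.

On this $\Sigma$, an $L^2$ form $\alpha$ of degree less than $n/2$ with $\Box\alpha=0$ must vanish. We adapt an argument from Kähler geometry [15]. Take cutoffs $\chi_R$ with $|d\chi_R|=O(1/R)$, where $d\chi_R$ is supported in $R\le|x|\le2R$. Pairing $\Box\alpha$ with $\chi_R^2\alpha$ and letting $R\to\infty$ gives $D\alpha=\bar D\alpha=0$. By (13), the same holds for $\theta\alpha$. Since $\theta\alpha=D(\hat y\alpha)$, integration by parts gives

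$$(\chi_R\theta\alpha,\theta\alpha)_{L^2}=-(d\chi_R\wedge\hat y\alpha,\theta\alpha)_{L^2}=O\Big(\int_{R\le|x|\le2R}|\alpha|^2\Big)\to0 .$$

Here we used $\hat y=O(R)$ on the shell. Thus $\theta\alpha=0$. As $\alpha$ has negative weight, $\alpha=0$.

Now write $\phi=\phi_0+\phi_1$. Here $\phi_1$ lies in the $L^2$ closure of the forms $D\lambda$ with $\lambda$ compactly supported, and $\phi_0$ is orthogonal to that closure. Then $\bar D\phi_0=0$ and $D\phi_0=D\phi$, so $\phi_0$ is smooth by ellipticity. By Stokes' theorem and (18), $\phi_1$ is $Q$-orthogonal to $\phi$ and to itself. Hence $Q(\phi)=Q(\phi_0)$.

By (4), the constraint (18) is equivalent to $\tau^2D\phi_0=0$. Using (12) and (13),

$$\Box\tau^2\phi_0=\tau^2\bar DD\phi_0=\bar D\tau^2D\phi_0=0 .$$

The vanishing result gives $\tau^2\phi_0=0$. Next, $2\bar D=\tau^2D+2\tau D\tau+D\tau^2$ gives $\tau D\tau\phi_0=0$, and therefore $P\tau\phi_0=0$. The vanishing result now gives $\tau\phi_0=0$. Consequently

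$$Q(\phi)=\|\phi_0\|^2\ge0 . \tag{22}$$

If $Q(\phi)=0$, then $\phi$ is closed, and hence exact on the modified surface. The part of the original surface left unmodified can contain any given compact set. So all periods of $\phi$ on the original surface vanish, and $\phi$ is exact there. Conversely, exact data have $Q=0$ by (18) and Stokes' theorem.

*Thus, for an acausal Cauchy surface, the norm is positive definite on compactly supported data modulo gauge transformations.* For the minimally coupled gravitino, the use of a spatial gamma-traceless gauge to prove positivity appears in [16].

It remains to see which spacetimes are covered. An immersion with induced metric $\Omega^2g$ is enough. Indeed, the substitution $\psi=\Omega^{-k/2}\psi'$ turns (5) into the standard kinetic term of $g$ plus non-derivative terms, and the causal structure is unchanged. Suppose that a map $x:M\to\mathbb R^n$ makes

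$$\bar g=dx^2-\Omega^2g \tag{23}$$

positive definite. By Nash's theorem [17], every smooth Riemannian $d$-manifold embeds isometrically in some $\mathbb R^{m_0}$, with $m_0$ depending only on $d$. So $\bar g=dT^2$, and $y=(x,T)$ is the required immersion. This way of embedding indefinite metrics is classical [18].

Near any point of any spacetime, choose coordinates with $g_{tt}<0$ and spacelike slices. Take $x$ to be a large multiple of the spatial coordinates. Then (23) is positive with $\Omega=1$. A small coordinate ball in a slice is acausal, because it is convex and $\|dT\|<1$ on it. All the results above apply in its domain of dependence.

If $M=\mathbb R\times\Sigma$ is globally hyperbolic and $x:\Sigma\to\mathbb R^n$ is an immersion, then

$$\bar g=\Omega^2\beta\,dt^2+(dx^2-\Omega^2g_t)$$

is positive for a sufficiently small smooth function $\Omega>0$. So the action and the results on propagation hold on all of $M$.

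If $x$ identifies $\Sigma$ with an open subset of $\mathbb R^n$, we can also make $\Sigma$ acausal, by winding the embedding on small circles. Choose compactly supported functions $\chi_l$ on $M$ with $\sum_l\chi_l^2=1$, such that only consecutive supports meet. For small constants $\epsilon_l>0$, let $T_0$ be a Nash embedding of the Riemannian metric $\bar g-m_0\sum_l\epsilon_l^2d\chi_l^2$. Define $T$ to have the $2m_0$ complex components

$$\sum_{l\ \rm even}\epsilon_l\chi_le^{iT_0^j/\epsilon_l},\qquad\sum_{l\ \rm odd}\epsilon_l\chi_le^{iT_0^j/\epsilon_l},\qquad j=1,\ldots,m_0 .$$

Then $dT^2=\bar g$ and $|T|^2=m_0\sum_l\epsilon_l^2\chi_l^2$. We can thus make $|T(x)|$ smaller than the distance from $x$ to $\mathbb R^n\setminus\Sigma$.

Take distinct points $x,x'$ of $\Sigma$. If the segment joining them lies in $\Sigma$, then $\|dT\|<1$ gives $|T(x)-T(x')|<|x-x'|$. Otherwise, $|x-x'|>|T(x)|+|T(x')|$. So $\Sigma$ is acausal.

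*Thus a causal theory with positive norm exists locally on every spacetime, and globally on every globally hyperbolic spacetime whose Cauchy surface is diffeomorphic to an open subset of $\mathbb R^{d-1}$. The number of flavours is bounded in terms of $d$ alone.*

Particular metrics need few flavours. Consider the Schwarzschild–Tangherlini exterior, with $f=1-(r_0/r)^{d-3}$. Put

$$d\sigma=\frac{dr}{r\sqrt f},\qquad\sigma(r_0)=0,\qquad\rho=e^{2\sigma},\qquad R=\frac{\rho\sqrt f}{r},\qquad\kappa=\frac d{r_0}.$$

With $\mathbf n$ the unit vector on $S^{d-2}$, define

$$x=\rho\,\mathbf n,\qquad T_1+iT_2=\frac R\kappa e^{i\kappa t},\qquad\frac{dT_3}{d\sigma}=\Big(3\rho^2-\frac1{\kappa^2}\Big(\frac{dR}{d\sigma}\Big)^2\Big)^{1/2}. \tag{24}$$

The root is real, since

$$0<\frac1\rho\frac{dR}{d\sigma}=\frac{2\sqrt f-f}{r}+\frac12\frac{df}{dr}\le\frac{d-1}{2r_0}.$$

The induced metric is $-R^2dt^2+\rho^2(d\sigma^2+d\mathbf n^2)=(\rho/r)^2g$. At $t=0$ the map $T$ depends only on $\rho$, and $|dT/d\rho|^2=3/4$, so this slice is acausal.

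For even $d$, the matrix $B\theta^k$ contains an even number of gamma matrices. We may then take $\psi$ to be a Weyl spinor of $\mathbb R^{n,3}$, which has $2^{d/2}$ components. Hence a single Dirac tensor-spinor of any allowed rank propagates consistently outside the black hole, although the Weyl tensor does not vanish.

We now ask whether other couplings are possible. Let $s\ge2$, and let $(M,g)$ be any Lorentzian spin manifold. Let $\psi$ be a Dirac tensor-spinor with any number of flavours and a unitary flavour connection. Consider a real action with the standard kinetic term, whose equation and gauge symmetry are

$$\theta^k\nabla\psi+\mathcal M\psi=0,\qquad\delta\psi=\nabla\Lambda+\mathcal A\Lambda . \tag{25}$$

Here $\mathcal M$ and $\mathcal A$ are arbitrary position-dependent algebraic operators. Write $\xi$ for exterior multiplication by a covector. The terms with one derivative of $\Lambda$ cancel only if

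$$\theta^k\xi\mathcal A+\mathcal M\xi=0 . \tag{26}$$

Composing on the right with $\xi$ gives $\theta^k\xi\mathcal A\xi=0$. For non-null $\xi$, the map $\theta^k$ is injective on the $s$-forms of $\xi^\perp$, by (4) in dimension $d-1$. Hence $\xi\mathcal A\xi=0$, and by continuity this holds for all $\xi$.

In a coframe, this condition gives $\mathcal A(e^I\zeta)=\sum_{j\notin I}e^je^I a_{I,j}\zeta$ for each multi-index $I$ of length $s-1$. The polarized condition $e^i\mathcal Ae^l+e^l\mathcal Ae^i=0$ shows that $a_{I,j}$ is unchanged when one index of $I$ is replaced by another index different from $j$. So $a_{I,j}$ is independent of $I$, and $\mathcal A=a\wedge$ for a matrix-valued one-form $a$. Equation (26) then gives $\mathcal M=\theta^ka$.

Thus (25) has the form (6), (7) with $D=\nabla+a$. The remaining invariance condition is $\theta^k\mathcal R\wedge\Lambda=0$ for all $\Lambda$, where $\mathcal R$ is the curvature of $D$. This form has degree $d-s\le d$, so $\theta^k\mathcal R=0$. Since $k\le d-5$ and $\theta^{d-4}$ is injective on two-forms, $\mathcal R=0$.

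*For $s\ge2$, gauge invariance therefore forces $D$ to be a flat connection.*

Reality of the action requires $\theta^ka=\pm\bar a\,\theta^k$, where $\bar a$ is the adjoint of $a$. We solve this condition for $d\ge2s+3$, that is, for $k\ge2$.

Regard $a$ as a form with values in the complex Clifford algebra, tensored with flavour matrices. For odd $d$, the spinor matrices form an ideal of that algebra, so nothing is lost. Let $q$ be the form degree and $r$ the Clifford degree. Left multiplication by $\theta$ is $U+V$, where $U$ raises $r$ and $V$ lowers it. Right multiplication is $(-1)^{q+r}(U-V)$. Reality therefore implies

$$(U+V)^ka=(U-V)^ka'\qquad\text{for some one-form }a'. \tag{27}$$

The operators $U$ and $V$ are the raising operators of two commuting copies of $sl(2)$, with weights $q+r-d$ and $q-r$. The lowering operators are the trace between form and Clifford indices, and the antisymmetrization of a form index into the Clifford indices. This is an instance of Howe duality [19].

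An irreducible summand with lowest vector $X$ of degrees $(q,r)$ has the basis

$$U^iV^jX,\qquad0\le i\le d-q-r,\qquad0\le j\le r-q .$$

Equation (27) holds separately in each summand, and only those with $q=0,1$ contain one-forms.

For $q=1$, we have $a=\alpha X$ and $a'=\alpha'X$. Then (27) says that $\alpha=(-1)^j\alpha'$ for

$$1+\min(k,\,r-1,\,d-1-r,\,2s-1)$$

consecutive values of $j$. So $\alpha=0$ unless $r=1$ or $r=d-1$. For $r=1$, $X$ is a symmetric traceless tensor.

For $q=0$, we have $a=(\alpha U+\alpha_1V)X$. The coefficient of $U^{k+1-j}V^jX$ on the left of (27) is

$$\frac1{k+1}\binom{k+1}j\,\ell(j),\qquad\ell(j)=\alpha(k+1-j)+\alpha_1j .$$

On the right it is the same, with $\ell(j)$ replaced by $(-1)^j\ell'(j)$ for another affine function $\ell'$. Thus $\ell(j)=(-1)^j\ell'(j)$ for

$$1+\min(k+1,\,r,\,d-r,\,2s)$$

consecutive values of $j$. If $3\le r\le d-3$, these include two even and two odd values. Then $\ell=\ell'=-\ell'$, and $a=0$. If $r=2$, the values $j=0,2$ give $\ell=\ell'$, and $j=1$ then gives $\alpha_1=-k\alpha$. For $r=0,1$ we keep all terms.

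Multiplication by $\gamma_0\cdots\gamma_{d-1}$ preserves the reality condition in the form (27) and exchanges $r$ with $d-r$. This accounts for the remaining cases. We conclude that

$$a_\mu=h_{\mu\nu}\gamma^\nu+b_\mu+(\gamma_{\mu\nu}-kg_{\mu\nu})w^\nu+(\gamma_{\mu\nu\rho}-2kg_{\mu\nu}\gamma_\rho)z^{\nu\rho}, \tag{28}$$

with $h_{\mu\nu}$ symmetric and $z^{\nu\rho}$ antisymmetric. The coefficients are flavour matrices, and for even $d$ they may also contain the chirality matrix. Conversely, any flat connection (28) with a real mass term gives a gauge invariant action.

In our construction $h_{\mu\nu}$ is the second fundamental form, $b_\mu$ is the normal connection, $w_\mu$ comes from the conformal factor, and $z=0$. For one flavour and $a_\mu$ a constant multiple of $\gamma_\mu$, flatness means constant curvature. This is the known restriction.

To summarize, for massless totally antisymmetric tensor-spinors of every propagating rank we have obtained:

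(i) the gauge invariant action (5), (9) on any Lorentzian submanifold of $\mathbb R^{d-1,m}$, with the anti-de Sitter equations (15) as a special case;

(ii) causal propagation (16), the masslessness of the gauge parameters (17), and the solution of the Cauchy problem with the flat space polarizations;

(iii) positivity of the norm (22) for acausal Cauchy surfaces;

(iv) existence of such a theory locally on every spacetime, and globally on every globally hyperbolic spacetime whose Cauchy surface is diffeomorphic to an open subset of $\mathbb R^{d-1}$;

(v) the necessity of a flat connection for $s\ge2$, and its general form (28) for $d\ge2s+3$.

The metric here is a fixed background, and we make no claim about coupling to dynamical gravity. The couplings depend on the chosen immersion and need not respect all isometries of the metric. The totally symmetric fields of [1] with spin at least $5/2$ are not covered by this construction.
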